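\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Dissipative orthogonality catastrophe at arbitrarily long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time fidelity $F(t)$ of the critical quantum Ising chain after a single dephasing channel is switched on. For transverse dephasing of a bulk spin, the law $F(t)\propto t^{\theta}e^{-\gamma t}$ was known from a second-order cumulant expansion, and it was open whether heating eventually ends it. We prove that it is the true asymptotic behaviour for every dephasing rate $\kappa$ below a fixed threshold. The exponent is $\theta=-2\re(\delta/\pi)^2>0$, with a complex phase shift $\delta$ given by a convergent expansion. For longitudinal dephasing of the end spin we obtain $\gamma$ and $\theta$ in closed form at every rate. There $\theta=-[\arctan(2\kappa/J)/\pi]^2$ is negative, so critical correlations can accelerate the loss of fidelity as well as delay it.
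\end{abstract}

\maketitle

\emph{Introduction ---}
A static local potential makes the ground state of a Fermi gas orthogonal to the unperturbed one~\cite{Anderson}. In real time, this orthogonality catastrophe (OC) appears as an algebraic decay of the return probability. Nozi\`eres and De Dominicis showed that the power law survives all orders in the potential, which enters the exponent only through the phase shift at the Fermi level~\cite{ND}. A similar decay follows a local change of the transverse field in the critical Ising chain~\cite{Silva}.

Tonielli, Fazio, Diehl and Marino proposed a dissipative version of the effect~\cite{TFDM}. They replaced the potential by local dephasing and found, from the first two cumulants, a fidelity $F(t)\propto t^{\theta}e^{-\gamma t}$ with positive $\theta\propto\kappa^2$. The factor $t^\theta$ departs appreciably from unity only when $\log t\sim\kappa^{-2}$, and a second-order calculation does not bound the other cumulants at such times. Since the noise also keeps injecting energy, Ref.~\cite{TFDM} left open whether the power law is a transient.

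Later work has treated neighbouring problems. Boundary conformal field theory describes the echo under slow shot noise, which is not of Lindblad form~\cite{BMA}. Post-selected measurements produce an imaginary potential and an OC with a complex phase shift, in a problem that remains quadratic~\cite{SM}. Local loss and dephasing have been studied through transport and correlation functions~\cite{Froml,Dolgirev,Javed}. To our knowledge, the long-time fidelity under local dephasing has not been obtained beyond the cumulant approximation.

In this work we prove that, for the Ising model of Ref.~\cite{TFDM} with weak dephasing, the power law persists as $t\to\infty$. We also identify its exponent to all orders. We then solve a second dephasing channel of the same chain at arbitrary strength, and find an exponent of the opposite sign. Complete proofs are in the Supplemental Material (SM).

\emph{Asymptotic fidelity for a dephasing impurity ---}
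Consider $H_0=-\frac J2\sum_i(\sigma^x_i\sigma^x_{i+1}+\sigma^z_i)$, in units with $J=1$. The chain starts in its ground state $|\psi_0\rangle$ and evolves according to
\begin{equation}\label{qme}
\dot\rho=-i[H_0,\rho]+\kappa\,(L\rho L-\rho),
\end{equation}
where $L$ is a single Pauli operator. The fidelity is $F(t)=\langle\psi_0|\rho(t)|\psi_0\rangle$, and the thermodynamic limit is taken at fixed $t$.

Our main result concerns $L=\sigma^z_j$ in the bulk. There is a $\kappa_0>0$ such that, for every $0<\kappa<\kappa_0$,
\begin{equation}\label{main}
F(t)=\mathcal A\,t^{\theta}e^{-\gamma t}\,[1+o(1)],\qquad t\to\infty,
\end{equation}
with a constant $\mathcal A>0$ and
\begin{equation}\label{theta}
\theta=-2\re\Big(\frac{\delta}{\pi}\Big)^2,\qquad \tan\delta=-\frac{i\nu}{2}.
\end{equation}
Here $\delta$ is the branch close to zero, and $\nu$ is the zero-frequency amplitude for a critical fermion to scatter off the impurity. It is the sum of a convergent series of diagrams. Keeping those with at most $p$ vertices leaves an error below $(C\kappa^{1/3})^{p+2}$, with $C$ a constant, so Eq.~\eqref{theta} determines $\theta$ to any order in $\kappa$. In particular,
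\begin{equation}\label{coeff}
\begin{split}
\nu&=\frac{4\kappa}{\pi}+O(\kappa^{4/3}),\qquad
\theta=\frac{8\kappa^2}{\pi^4}+O(\kappa^{7/3}),\\
\gamma&=\Big(1-\frac4{\pi^2}\Big)\kappa+O(\kappa^{5/3}).
\end{split}
\end{equation}
The leading terms of $\theta$ and $\gamma$ reproduce those of Ref.~\cite{TFDM}, whose coefficients correspond to $\kappa\to2\kappa$ in Eq.~\eqref{qme}.

Equation~\eqref{theta} is the formula of Ref.~\cite{ND} with a complex phase shift. Its sign has a simple interpretation. The master equation is unchanged if $m=\langle\sigma^z_j\rangle=2/\pi$ is subtracted from the jump operator. The evolution between jumps then contains $-\frac\kappa2(L-m)^2=\kappa mL+\text{const}$, an imaginary transverse field, for which $\delta^2<0$ at leading order. The content of Eq.~\eqref{main} is that the jumps, which heat the chain, only renormalize $\mathcal A$, $\gamma$ and $\delta$. They generate no time scale at which the power law stops.

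\emph{Convergent expansion for Lindblad dynamics ---}
Expanding Eq.~\eqref{qme} in the number of jumps gives
\begin{equation}\label{jumps}
F(t)=e^{-\kappa t}\sum_{n\ge0}\frac{\kappa^n}{n!}\int_{[0,t]^n}\!\!d^ns\,
\big|\langle T L(s_1)\cdots L(s_n)\rangle\big|^2 ,
\end{equation}
where $T$ orders times and $L(s)$ evolves with $H_0$. Each correlator is bounded by one, so the thermodynamic limit can be taken term by term. After a Jordan--Wigner transformation, the correlator and its conjugate are represented by two Grassmann fields $\psi_\pm(s)$. With $n_\pm=\psi_\pm\bar\psi_\pm$ and $a=4\kappa/\pi$,
\begin{equation}\label{grass}
\begin{split}
F(t)&=e^{-(1-4/\pi^2)\kappa t}\,Z,\\
Z&=\Big\langle \exp\int_0^t\!ds\,\big[a(n_++n_-)+4\kappa\,n_+n_-\big]\Big\rangle .
\end{split}
\end{equation}
This is an interacting fermion theory on a segment of the time axis. Its propagator has two non-integrable tails, which need different treatments.

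The first tail, $e^{-2is}/\sqrt s$, comes from the van Hove singularity at the top of the band. Every insertion of $a$ multiplies it by a factor of order $\kappa\sqrt s$, so the bare expansion is not uniform beyond $s\sim\kappa^{-2}$. However, this tail is purely retarded. Its insertions can therefore be summed exactly, even on a finite segment. Because $a>0$, the sum has no pole, and it decays as $s^{-3/2}$ beyond $\kappa^{-2}$.

The second tail, $1/(2\pi i s)$, comes from the critical modes. We integrate it scale by scale with the methods of constructive fermionic renormalization~\cite{GK,Les,GM,PS}. As in Ref.~\cite{Antinucci}, we separate translation-invariant terms from those due to the ends of the segment. The only marginal coupling is the scattering amplitude on each branch. It converges to $\nu$ on one branch and to $\bar\nu$ on the other.

We then compare this flow with that of a static scatterer of strength $\nu$. The difference between the two flows, end terms included, decreases geometrically with the scale. Consequently
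\begin{equation}\label{compare}
Z=e^{c_1t+c_0+o(1)}\,\big|\det(1+\nu f)_{L^2[0,\kappa^2t]}\big|^2 ,
\end{equation}
where $c_0$ and $c_1$ do not depend on $t$, and $f$ is a smoothed version of the kernel $1/(2\pi is)$. The Fourier transform of $1+\nu f$ jumps from $1-\nu/2$ to $1+\nu/2$ at zero frequency. The Fisher--Hartwig theorem for Wiener--Hopf determinants~\cite{BW,BSW} then gives Eqs.~\eqref{main} and~\eqref{theta}.

\emph{Another dephasing channel.}
Take now a half-infinite chain and $L=\sigma^x_1$. This operator is a single Majorana fermion. The resulting free-fermion structure was used in Ref.~\cite{Javed} to study two-time spin correlations. We show in the SM that it also turns Eq.~\eqref{jumps} into a single Fredholm determinant. For every $\kappa>0$,
\begin{equation}\label{bdy}
\log F(t)=-\gamma_b t+\theta_b\log t+O(1),\qquad t\to\infty,
\end{equation}
with
\begin{align}
\gamma_b&=\kappa-\frac1\pi\Big[1+\Big(2\kappa-\frac1{2\kappa}\Big)\arctan2\kappa\Big],\label{gb}\\
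\theta_b&=-\Big(\frac{\arctan 2\kappa}{\pi}\Big)^2 .\label{tb}
\end{align}
The rate grows as $\kappa$ for weak noise and falls as $1/(4\kappa)$ for strong noise, which is the Zeno effect. The exponent decreases from $0$ to $-1/4$. The limiting value is that of a unitary quench from a free to a fixed boundary spin, for which the boundary-changing operator has dimension $1/16$~\cite{Cardy,AL}.

Here $\langle L\rangle=0$, so the imaginary field discussed above is absent. The logarithm comes at lowest order from pairs of jumps, the second of which undoes the first. Thus the delay of decoherence found in Ref.~\cite{TFDM} depends on the jump operator, and does not follow from criticality alone.

\emph{Conclusions and perspectives ---}
The dissipative OC of the critical Ising chain is an asymptotic law. For weak bulk dephasing its exponent is positive and is fixed by one complex phase shift. For boundary dephasing it is negative and known at all rates.

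We have not estimated $\kappa_0$, and the bulk proof does not reach strong dephasing. In that regime the spin is nearly frozen and resembles a static defect. This suggests, without proving it, that $\theta$ changes sign at a finite rate. The XX chain and the Bose gas of Ref.~\cite{TFDM} also remain to be treated. The XX chain has a van Hove singularity at both ends of the band, so the resummation used here would have to be modified.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{\Large Supplemental Material}

We write $\hat\Gamma(\omega)=\int e^{i\omega s}\Gamma(s)\,ds$. The step function $\vartheta(s)$ equals $1$ for $s>0$ and $0$ for $s\le0$. We fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. The operator $W_t(v)$ is multiplication by $v(\omega)$ in frequency space, compressed to $L^2[0,t]$. In Secs.~I and~II, constants $C$ do not depend on $\kappa$, on $t$, or on the number of renormalization steps.

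\section*{I. Bounds for fermionic expansions on a time window}

\subsection*{Quoted results}

\begin{itemize}
\item \emph{Determinant bound}~\cite{PS}. A covariance $\Gamma$ has determinant constant $D$ if
\begin{equation}\label{detb}
\big|\det[\langle v_i,w_j\rangle\,\Gamma(s_i-s_j')]_{i,j=1}^n\big|\le D^{2n}
\end{equation}
for all $n$, all times and all unit vectors $v_i,w_j$. Suppose that $\Gamma$ is a finite sum of terms $\int e^{-i\omega s}dm_l(\omega)$, each possibly multiplied by $\vartheta(s)$ or $\vartheta(-s)$. Then one can take $D=\sum_l(\int|dm_l|)^{1/2}$.

\item \emph{Tree formula}~\cite{GK,Les,GM}. The connected expectation of $p$ Grassmann monomials is a sum over the choices of $p-1$ contractions that join them into a tree. Up to a sign, each term is the product of these $p-1$ covariances and a probability average of determinants of the form~\eqref{detb}, built on the remaining fields.

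\item \emph{Fisher--Hartwig theorem}~\cite{BW,BSW}. We need the case of a single jump in an otherwise smooth symbol. For complex $x$ with $|\re x|<1$, let $v=1+x\sgn(\omega)\chi(\omega)$. As $t\to\infty$,
\begin{equation}\label{FH}
\det W_t(v)=E\,t^{-\beta^2}\exp\Big(\frac t{2\pi}\int\log v\,d\omega\Big)[1+o(1)],
\qquad \beta=\frac1{2\pi i}\log\frac{1+x}{1-x},
\end{equation}
where $E\neq0$. The logarithms are principal, so $|\re\beta|<\frac12$.
\end{itemize}

A \emph{Laplace kernel} with density $\mu$ is a function
\begin{equation}\label{lap}
\vartheta(\pm s)\,e^{-i\omega_0s}\int_0^\infty\mu(y)\,e^{-y|s|}\,dy,\qquad\omega_0\in\mathbb R .
\end{equation}
Since $e^{-y|s|}$ is the Fourier transform of a probability measure, such a kernel has $D^2\le\int|\mu|$, whatever the value of $\omega_0$. For several independent fields the determinant factorizes, and we use the largest $D$.

\subsection*{Integration of a field}

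A \emph{bulk potential} is a sum $V=\sum_{k=2,4,\dots}\int V_k\,\psi\cdots\psi$. The kernel $V_k$ is a translation-invariant complex measure in the times of the $k$ fields, which we call legs. It also depends on their labels: branch, species, and $\psi$ or $\bar\psi$. A kernel may contain additional times that carry no field. Define
\begin{equation}
\|V\|_h=\sum_kh^k\int|V_k|\,(1+\diam).
\end{equation}
The integral is taken modulo overall translations and includes the sum over labels. The weight $\diam$ is the diameter of the set of all times in the kernel.

Let $\psi'$ have covariance $\Gamma$, with determinant constant $D$ and $\int|\Gamma(s)|(1+|s|)\,ds\le M$. Write
\[
\log\big\langle e^{V(\psi+\psi')}\big\rangle_{\psi'}=\sum_{p\ge1}\mathcal E_p(V,\dots,V),
\]
where $\mathcal E_p$ is $1/p!$ times the connected expectation. With $h_0=3+D$,
\begin{equation}\label{tree}
\|\mathcal E_p(V^{(1)},\dots,V^{(p)})\|_1\le M^{p-1}\prod_i\|V^{(i)}\|_{h_0}.
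\end{equation}
The left side includes the term without legs, and the times of contracted legs may be kept in the diameter.

To prove Eq.~\eqref{tree}, apply the tree formula. The total diameter is at most the sum of the diameters of the vertices and the lengths of the tree lines. Hence the weight factorizes, and each line integrates to at most $M$. For $p\ge2$ there are $(p-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$. At a vertex with $k$ legs, $d$ lines can be attached in $k!/(k-d)!$ ways. Every other leg either stays external, with weight $1$, or enters the determinant, with weight $D$. Each vertex therefore contributes at most
\[
\sum_dd\binom kd(1+D)^{k-d}=k(2+D)^{k-1}\le h_0^k .
\]
For $p=1$ the factor is $(1+D)^k\le h_0^k$. This proves Eq.~\eqref{tree}. From now on, a norm without a subscript has $h=h_0$.

\subsection*{Finite window}

For an interval $I$, let $V^I$ be $V$ with all its times restricted to $I$. An \emph{end potential} $B$ has kernels that are finite measures, with norm $|B|_h=\sum_kh^k\int|B_k|$. Here all times are integrated and there is no weight.

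The translations that place a finite set $X$ inside $I$ have measure $(|I|-\diam X)_+$. So, for a nonempty subset $X'\subset X$,
\begin{equation}\label{window}
\big|\{x:\ X'+x\subset I,\ X+x\not\subset I\}\big|\le\diam X .
\end{equation}
Removing the restriction to $I$ from some of the times of a bulk kernel thus produces an end potential whose norm is at most the bulk norm. Likewise, a term without legs equals $|I|$ times a constant, up to an error bounded by its bulk norm.

Assume now that also $\sup|\Gamma|\le M$, and that $M(\|V\|+|B|)$ is below a small absolute constant. Then
\begin{equation}\label{step}
\log\big\langle e^{V^I+B}\big\rangle_{\psi'}=|I|\,e+b+V'^{\,I}+B' ,
\end{equation}
where $e$ and $b$ are numbers. The pair $(e,V')$ is $\sum_p\mathcal E_p(V,\dots,V)$ with the contracted times integrated over $\mathbb R$, so it does not depend on $I$ or $B$. If $\Delta$ denotes the difference between two such inputs, or between their outputs,
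\begin{equation}\label{lip}
|\Delta e|+\|\Delta V'\|_1\le2\|\Delta V\|,\qquad
|\Delta b|+|\Delta B'|_1\le2\|\Delta V\|+2|\Delta B| .
\end{equation}
Indeed, trees without $B$ contribute to $b$ and $B'$ only through Eq.~\eqref{window}, and are bounded by Eq.~\eqref{tree}. In a tree with $j\ge1$ vertices from $B$, cut $j-1$ lines so that each component contains one such vertex. Bound the cut lines by $\sup|\Gamma|$, drop the restrictions to $I$, and integrate each component towards its $B$ vertex. This gives Eq.~\eqref{tree} again, with end norms for the output and for these $j$ inputs. Multilinearity and summation over $p$ yield Eq.~\eqref{lip}. The terms with $p\ge2$ have a Lipschitz constant $O(M\|V\|+M|B|)$.

\section*{II. Ising chain with bulk dephasing}

\subsection*{Grassmann representation}

Let $c_j$ be the Jordan--Wigner fermion, so that $\sigma^z_j=2c_jc_j^\dagger-1$. At criticality the quasiparticle energy is $E_k=2|\sin(k/2)|$, and the Bogoliubov weights are $\frac12(1\pm E_k/2)$~\cite{Pfeuty}. The on-site anomalous correlator vanishes at all times, since its integrand is odd in $k$. Changing variables from $k$ to energy, the time-ordered propagator $\langle Tc_j(s)c_j^\dagger\rangle$ at $s\ne0$ is
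\begin{equation}\label{g}
g(s)=\vartheta(s)\int_0^2A(\omega)e^{-i\omega s}d\omega-\vartheta(-s)\int_{-2}^0A(\omega)e^{-i\omega s}d\omega,
\qquad A(\omega)=\frac1{2\pi}\sqrt{\frac{2+\omega}{2-\omega}} .
\end{equation}
This formula sets $g(0)=0$. Since $\langle c_jc_j^\dagger\rangle=\frac12+\frac1\pi$, Wick's theorem gives, at distinct times,
\[
\langle T\sigma^z_j(s_1)\cdots\sigma_j^z(s_n)\rangle=2^n\det[g(s_i-s_l)+\delta_{il}/\pi].
\]
Let $\langle\psi_+(s)\bar\psi_+(s')\rangle=g(s-s')$, and let $\psi_-$ be an independent field with the complex conjugate covariance. The determinant equals $\langle\prod_i(n_+(s_i)+1/\pi)\rangle$. Equation~\eqref{jumps} becomes
\[
F=e^{-\kappa t}\Big\langle\exp\Big[4\kappa\int_0^t\big(n_++\tfrac1\pi\big)\big(n_-+\tfrac1\pi\big)ds\Big]\Big\rangle ,
\]
which is Eq.~\eqref{grass}. Below we specify the covariances of the $+$ branch only; those of the $-$ branch are their conjugates. Every monomial that arises has equally many $\psi$ and $\bar\psi$ on each branch.

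\subsection*{Splitting and dressing the propagator}

Write $g=f+r+q$, where
\begin{equation}
\hat f(\omega)=\tfrac12\sgn(\omega)\chi(\omega),\qquad
r(s)=\vartheta(s)\,e^{-2is}\int_0^\infty\frac{\zeta\,e^{-ys}\,dy}{\pi\sqrt y\,(1+y)},\qquad \zeta=e^{i\pi/4}.
\end{equation}
The function $f$ is smooth and odd, and $f(s)-1/(2\pi is)$ decays faster than any power.

To describe the remainder $q$, deform the first contour in Eq.~\eqref{g} to $0\to-i\to2-i\to2$, and the second to $-2\to-2+i\to i\to0$. The horizontal segments are $O(e^{-|s|})$. The vertical segments are Laplace kernels with densities on $(0,1]$ given by
\[
\pm\frac1{2\pi i}+O(y)\ \ \text{at }\omega_0=0,\ \pm s>0;\qquad
\frac{\zeta}{\pi\sqrt y}+O(\sqrt y)\ \ \text{at }\omega_0=2;\qquad
O(\sqrt y)\ \ \text{at }\omega_0=-2 .
\]
The two constant densities give $(1-e^{-|s|})/(2\pi is)$, whose tail is cancelled by $f$. The $y^{-1/2}$ singularity is cancelled by $r$. Hence $q$ is the sum of four Laplace kernels with densities $O(\sqrt y)$ on $(0,1]$ and of a rapidly decaying function $q_0$. The pieces of $q_0$ are all of the type covered by Eq.~\eqref{detb}, and $q_0(0)=0$.

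Accordingly, let $\psi=\psi^f+\psi^r+\psi^q$ with independent summands. At finite $t$, the determinant bound makes the expansion of $Z$ absolutely convergent, so it can be rearranged. Consider the vertices $a\psi^r\bar\psi^r$. A closed loop of them vanishes, because $r(s)=0$ for $s\le0$. In an open chain of them the intermediate times lie between the end points, and hence automatically in $[0,t]$. These vertices can therefore be dropped if $r$ is replaced by the translation-invariant kernel $r_a=r-a\,r*r+a^2\,r*r*r-\cdots$.

With $\xi=-i(\omega-2)$ we have $\hat r=\zeta/(\xi+\sqrt\xi)$, so that
\[
\hat r_a=\frac{\zeta}{\xi+\sqrt\xi+a\zeta}.
\]
For small $a>0$ the denominator vanishes at $\sqrt\xi=-1+O(a)$ and at $\sqrt\xi=-a\zeta+O(a^2)$. Both roots have negative real part, so $\hat r_a$ has no pole in the plane cut along $\xi\le0$. By Cauchy's formula, $r_a$ is a Laplace kernel whose density is given by the discontinuity across the cut:
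\begin{equation}\label{mua}
\mu_a(y)=\frac{\zeta\sqrt y}{\pi\,[\,y^2+(1-2a\zeta)y+ia^2\,]},\qquad
|\mu_a(y)|\le\frac{C\sqrt y}{\kappa^2+y+y^2}.
\end{equation}
Thus $Z=Z(1)$, where $Z(z)=\langle\exp(zV_{\rm in}^{[0,t]})\rangle$ is computed with the covariances $f,r_a,q$, and
\begin{equation}\label{Vin}
V_{\rm in}=\int ds\,\Big[4\kappa\,n_+n_-+a\sum_\pm\big(n_\pm-\psi^r_\pm\bar\psi^r_\pm\big)\Big].
\end{equation}

We now integrate the fields slice by slice. Let $Z_N(z)$ be $Z(z)$ with only the slices preceding step $N$ below retained in the covariances. These covariances converge uniformly as $N\to\infty$, with bounded $D$. Hence $Z_N\to Z$ at fixed $t$. The successive integrations are identities between power series in $z$, and the bounds below show that these series converge for
\[
\epsilon\equiv|z|\,u\le\epsilon_0,\qquad u=\kappa^{1/3},
\]
where $\epsilon_0$ is a small constant. For small $\kappa$ this disc contains $z=1$ in its interior. One constant $D$ will serve for all slices, and it fixes $h_0$.

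\subsection*{Times shorter than $\kappa^{-2}$}

Norms are now taken in the variable $\tau=\kappa^2s$, while $y$ and $\omega$ in this subsection keep their original units. Then $\|zV_{\rm in}\|\le C|z|u^{-3}$. A Laplace kernel restricted to $y>\kappa^2$ has $M\le2\kappa^2\int|\mu|\,dy/y$. In the next two integrations we keep the contracted times as times without fields. The result on the window is then exactly the bulk result with all its times restricted to the window, and only Eq.~\eqref{tree} is needed.

\emph{First integration.} We integrate three slices:
\begin{itemize}
\item the part $y>u^2$ of $r_a$, which has $M\le Cu^5$ by Eq.~\eqref{mua};
\item $q_0$ and the part $y>\kappa^2$ of the rest of $q$, which have $M\le Cu^6$;
\item $f(s)-\kappa^2f(\kappa^2s)$, which is bounded by $C(1+|s|)^{-1}(1+\kappa^2|s|)^{-3}$ and has $M\le Cu^6|\log u|$.
\end{itemize}
All three have $D\le C$ and vanish at $s=0$. Since $V_{\rm in}$ is local, it follows that $\mathcal E_1V_{\rm in}=V_{\rm in}$. The expansion parameter is $M\|zV_{\rm in}\|\le C\epsilon u$. The output is therefore $zV_{\rm in}+Y$, with
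\begin{equation}\label{Y}
\|Y\|_1\le C|z|^2u^{-1}.
\end{equation}
We set aside the term of $Y$ without legs.

\emph{Second integration.} Substitute $\psi^r\to u^{1/2}\psi^r$ and $\psi^{f,q}\to u^{3/2}\psi^{f,q}$, and likewise for $\bar\psi$. Every monomial of $V_{\rm in}$ gains at least a factor $u^2$, because Eq.~\eqref{Vin} has no quadratic term with two $r$ legs. Every monomial of $Y$ gains at least a factor $u$. The potential now has norm at most $C(|z|u^{-1}+|z|^2)\le C\epsilon u^{-2}$.

The part $\kappa^2<y\le u^2$ of $r_a$ has $\int|\mu_a|\le Cu$ and $\kappa^2\int|\mu_a|/y\le Cu^3$. The substitution divides it by $u$, which gives $D\le C$ and $M\le Cu^2$. We integrate this slice. The expansion parameter is $C\epsilon$, so the output has $\|\cdot\|_1\le C\epsilon u^{-2}$.

Finally, substitute $\psi\to u\psi$ for all species, which gains at least $u^2$. Integrate out the times without fields, using Eq.~\eqref{window}. On $I_0=[0,\kappa^2t]$ we are left with the potential $V_0^{I_0}+B_0$ and the constant $|I_0|e_*+b_*$, where
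\begin{equation}\label{init}
\|V_0\|+|B_0|\le C\epsilon,\qquad |e_*|+|b_*|\le C(|z|+|z|^2)\,u^{-1}.
\end{equation}
Only $B_0$ and $b_*$ depend on $t$.

In total the covariance of $\psi^r$ has been divided by $u^3=\kappa$, and those of $\psi^f$ and $\psi^q$ by $u^5$. As a function of $\tau$, the remaining covariance of $\psi^f$ is thus $uf(\tau)$. Those of $\psi^r$ and $\psi^q$ are sums of at most four Laplace kernels with
\begin{equation}\label{sqrt}
|\mu(y)|\le C\sqrt y\quad\text{on }(0,1],
\end{equation}
where $y$ is now conjugate to $\tau$. For $\psi^r$ this uses the term $\kappa^2$ in the denominator of Eq.~\eqref{mua}, which is supplied by the dressing.

\subsection*{Times longer than $\kappa^{-2}$}

Choose a real even Schwartz function $\varphi$ with $\hat\varphi=1$ on $[-1,1]$, and a large number $\Lambda$. Step $n=0,1,\dots$ starts from $V_n^{I_n}+B_n$, with $I_n=\Lambda^{-n}I_0$. It consists of three operations.
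\begin{enumerate}
\item Integrate the slice $\frac u2\sgn(\omega)[\chi(\omega)-\chi(\Lambda\omega)]$ of $\psi^f$, and the parts $1/\Lambda<y\le1$ of $\psi^r$ and $\psi^q$. Here $D$ is bounded independently of $\Lambda$, and $M$ is bounded by a function of $\Lambda$. Equation~\eqref{step} produces the constant $|I_n|e_n+b_n$.
\item Substitute $\psi(\tau)\to\Lambda^{-d}\psi(\tau/\Lambda)$, with $d=\frac12$ for $\psi^f$ and $d=\frac34$ for $\psi^r,\psi^q$. The remaining covariances again have the form $uf$ and~\eqref{sqrt}, with the same $C$.
\item Substitute $\psi^f\to\varphi*\psi^f$ and $\bar\psi^f\to\varphi*\bar\psi^f$. This changes no expectation, since all remaining slices of $\psi^f$ have frequencies in $[-1,1]$.
\end{enumerate}

Decompose the bulk potential as
\begin{equation}
V_n=\sum_\pm\lambda_{n,\pm}\int\psi^f_\pm\bar\psi^f_\pm\,d\tau+Q_n+U_n .
\end{equation}
Here $Q_n$ is quadratic in $\psi^f$, with kernels of zero integral. The term $U_n$ contains all monomials that have at least four legs, or at least one $r$ or $q$ leg.

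Let $S$ be the linear map defined by operations 2 and 3, and let $c_\varphi=\int|\varphi|(1+|\tau|)\,d\tau$. On a bulk kernel with $k$ legs, $S$ multiplies the norm by at most $c_\varphi^k\Lambda^{1-\sum d}$. It is a contraction in three cases.
\begin{itemize}
\item For the monomials of $U$ one has $1-\sum d\le-k/8$, so the factor is at most $(c_\varphi\Lambda^{-1/8})^k$.
\item For an end kernel the factor is at most $(c_\varphi\Lambda^{-1/2})^k$.
\item A kernel $Q$ of zero integral is mapped to $\int Q(dx)\,[\phi(\tau-x/\Lambda)-\phi(\tau)]$, where $\phi=\varphi*\varphi$. Since $\int|\phi(\tau-x)-\phi(\tau)|(1+|\tau|)\,d\tau\le C|x|$, the factor is at most $C/\Lambda$.
\end{itemize}
Fix $\Lambda$ so large that, in these three cases, $S$ has norm at most $\frac18$ as a map from $h=1$ to $h=h_0$. On general bulk potentials $S$ is bounded. Moreover, Eq.~\eqref{window}, applied to the times before and after smoothing, shows that $S(V^I)-(SV)^{I/\Lambda}$ is an end potential of norm at most $C\|V\|_1$. We include it in $B_{n+1}$.

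As long as $\|V_n\|+|B_n|$ is below a small constant, we obtain
\begin{gather}
\|U_{n+1}\|\le\tfrac14\|U_n\|,\qquad|\lambda_{n+1}-\lambda_n|\le C\|U_n\|,\label{fl1}\\
\|\Delta Q_{n+1}\|\le\tfrac14\|\Delta Q_n\|+C\big(|\Delta\lambda_n|+\|\Delta U_n\|\big),\label{fl2}\\
|\Delta B_{n+1}|\le\tfrac14|\Delta B_n|+C\|\Delta V_n\|,\label{fl3}
\end{gather}
where $\Delta$ refers to any two flows.

To prove Eq.~\eqref{fl1}, suppose first that $U_n=0$. The potential is then quadratic in $\psi^f$, and so is the output, which means $U_{n+1}=0$. The integration maps the Fourier transform $\hat v$ of the kernel to $\hat v/(1+\hat v\hat\Gamma)$, where $\Gamma$ is the slice of $\psi^f$. Since $\hat\Gamma(0)=0$ and $S$ preserves $\hat v(0)$, also $\lambda_{n+1}=\lambda_n$. In general, compare $V_n$ with $V_n-U_n$ by Eq.~\eqref{lip} and apply $S$.

For Eq.~\eqref{fl2}, note that $\mathcal E_1$ leaves quadratic kernels unchanged. The term linear in $\Delta Q_n$ is thus $S\Delta Q_n$, of norm at most $\frac18\|\Delta Q_n\|$. The other linear terms are bounded by $C(|\Delta\lambda_n|+\|\Delta U_n\|)$. The terms with $p\ge2$ have an arbitrarily small Lipschitz constant. Finally, Eq.~\eqref{fl3} follows from Eq.~\eqref{lip} and the bounds on $S$.

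Taking the second flow to be zero, Eqs.~\eqref{init} and~\eqref{fl1}--\eqref{fl3} give $\|V_n\|+|B_n|\le C\epsilon$ by induction. The smallness assumption therefore holds for all $n$ if $\epsilon_0$ is small. In addition, $\lambda_n$ has a limit $\lambda_\infty$, which is analytic in $z$ and independent of $t$, and
\begin{equation}\label{conv}
\|U_n\|+|\lambda_n-\lambda_\infty|\le C\epsilon\,4^{-n},\qquad|\lambda_\infty|\le C\epsilon .
\end{equation}
We define $\nu(z)=u\lambda_{\infty,+}$ and $\nu=\nu(1)$. For real $z$, complex conjugation exchanges the two branches, so $u\lambda_{\infty,-}=\bar\nu$ at $z=1$.

\subsection*{Comparison with a static scatterer}

Set $z=1$. Consider a second flow, marked by a tilde, that starts from $\tilde\lambda_0=\lambda_\infty$ and $\tilde Q_0=\tilde U_0=\tilde B_0=0$. Its potential is quadratic and local, and $\psi^f$ has covariance $uf$. Its partition function is therefore
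\begin{equation}\label{Ztilde}
\tilde Z=\big|\det W_{\kappa^2t}(1+\nu\hat f)\big|^2 .
\end{equation}
By Eq.~\eqref{fl1}, $\tilde U_n=0$ and $\tilde\lambda_n=\lambda_\infty$ for all $n$. Inserting Eq.~\eqref{conv} into Eq.~\eqref{fl2} gives $\|V_n-\tilde V_n\|\le Cu\,3^{-n}$. Equation~\eqref{fl3} then gives $|B_n-\tilde B_n|\le Cu\,2^{-n}$. By Eq.~\eqref{lip},
\begin{equation}\label{summable}
|e_n-\tilde e_n|+|b_n-\tilde b_n|\le Cu\,2^{-n},
\end{equation}
uniformly in $t$. Letting $N\to\infty$ in $Z_N/\tilde Z_N$, we find
\begin{equation}\label{ratio}
Z=\tilde Z\,\exp\Big\{\kappa^2t\Big[e_*+\sum_n\Lambda^{-n}(e_n-\tilde e_n)\Big]+b_*+\sum_n(b_n-\tilde b_n)\Big\}.
\end{equation}

The square bracket does not depend on $t$. We show next that the other terms converge as $t\to\infty$. By Eq.~\eqref{summable}, it suffices to treat $b_*+\sum_{n<N}b_n$ and $\sum_{n<N}\tilde b_n$ at fixed $N$.

The first of these is $\log Z_N(z)$ minus a term linear in $t$. It is analytic in $z$ and bounded uniformly in $t$. The coefficient of $z^p$ in $\log Z_N$ is the integral over $[0,t]^p$ of a finite sum $\mathcal G$ of connected diagrams. In terms of integrals modulo translations, it equals
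\[
t\int\mathcal G-\int\mathcal G\,\min(t,\diam).
\]
At fixed $N$ the covariances are bounded and have finite first moments, so the second integral converges as $t\to\infty$. Thus every Taylor coefficient of $b_*+\sum_{n<N}b_n$ converges. The uniform bound on a disc of radius larger than one then gives convergence at $z=1$. The same argument applies to $\tilde Z_N$, expanded in its coupling.

This proves Eq.~\eqref{compare}. Apply Eq.~\eqref{FH} to Eq.~\eqref{Ztilde} with $x=\nu/2$, and put $\delta=\pi\beta$. The result is Eqs.~\eqref{main} and~\eqref{theta}. Since $Z$ is real and nonnegative, $\gamma$ can be taken real and $\mathcal A$ positive. By Eqs.~\eqref{FH}, \eqref{init} and~\eqref{summable}, the coefficient of $t$ in $\log Z$ is $O(\kappa^2u^{-1})=O(\kappa^{5/3})$. This gives the estimate of $\gamma$ in Eq.~\eqref{coeff}.

\subsection*{The scattering amplitude}

Write $\nu(z)=\sum_{p\ge1}\nu_pz^p$. By Eq.~\eqref{conv}, $|\nu(z)|\le Cu$ for $|z|\le\epsilon_0/u$. Cauchy's estimate gives
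\begin{equation}\label{cauchy}
|\nu_p|\le Cu\,(u/\epsilon_0)^p ,
\end{equation}
which implies the truncation error stated in the main text.

Smoothing does not affect zero frequency. Hence $\nu_p$ is the limit, as $N\to\infty$, of the sum of connected diagrams with $p$ vertices~\eqref{Vin}, the covariances of $Z_N$, and external legs $\psi_+^f,\bar\psi_+^f$ at zero frequency. Contractions within one vertex vanish, so $\nu_1=a$. Two kinds of diagrams contribute to $\nu_2$.
\begin{itemize}
\item Two quadratic vertices joined by one line give $-a^2$ times the time integral of that line. This integral vanishes for $f$, which is odd. It is bounded for $q$, which is integrable. For $r_a$ it is at most $\int|\mu_a(y)|\,|y+2i|^{-1}dy\le C$.
\item Every other diagram contains a loop of two lines that run in opposite time directions. At most one of them is $r_a$, which is $O((1+|s|)^{-1/2})$, while $f$ and $q$ are $O((1+|s|)^{-1})$. The integrand is thus $O(\kappa^2(1+|s|)^{-3/2})$.
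\end{itemize}
These bounds are uniform in $N$, so $\nu_2=O(\kappa^2)$. By Eq.~\eqref{cauchy}, the terms with $p\ge3$ sum to $O(u^4)$. Therefore $\nu=4\kappa/\pi+O(\kappa^{4/3})$, and
\[
\theta=\frac2{\pi^2}\re\operatorname{artanh}^2\frac\nu2=\frac{8\kappa^2}{\pi^4}+O(\kappa^{7/3}).
\]
This is positive for small $\kappa$, which completes the proof.

\section*{III. Ising chain with boundary dephasing}

\subsection*{Fredholm determinant}

The open critical chain is a half-infinite Majorana chain with unit hopping, and $\sigma_1^x$ is its first Majorana operator. The local density of states is a semicircle. The fermionic time-ordered propagator $g_b$ of $\sigma^x_1$ is therefore given by Eq.~\eqref{g} with $A(\omega)=\sqrt{4-\omega^2}/\pi$. Its Fourier transform is
\begin{equation}\label{ghat}
\hat g_b(\omega)=\pi A(\omega)\sgn\omega+i\,\mathrm P\!\!\int\frac{A(x)\,dx}{\omega-x}
=\begin{cases}\sgn(\omega)\sqrt{4-\omega^2}+i\omega,&|\omega|<2,\\
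i\big[\omega-\sgn(\omega)\sqrt{\omega^2-4}\,\big],&|\omega|>2.\end{cases}
\end{equation}
Note that $|\hat g_b|=2$ throughout the band.

By Wick's theorem, the correlator in Eq.~\eqref{jumps} is $\pm\operatorname{Pf}[g_b(s_i-s_j)]$ for even $n$, and zero for odd $n$. Any antisymmetric matrix $X$ satisfies
\[
\sum_{\mathcal S}|\operatorname{Pf}X_{\mathcal S}|^2=\det(1+XX^\dagger)^{1/2},
\]
where the sum runs over principal submatrices. Indeed, both sides equal the squared norm of the paired state $\exp(\frac12\sum X_{ij}c_i^\dagger c_j^\dagger)|0\rangle$.

Take $X_{ij}=\kappa\,\Delta s\,g_b(s_i-s_j)$ on a grid of spacing $\Delta s\to0$. The left side converges by dominated convergence, since the correlators are bounded by one. The right side converges because the discretized kernels converge in Hilbert--Schmidt norm. Hence, for all $t$ and $\kappa$,
\begin{equation}\label{fred}
F(t)=e^{-\kappa t}\det(1+\kappa^2GG^\dagger)^{1/2},\qquad G=W_t(\hat g_b).
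\end{equation}

\subsection*{Long-time asymptotics}

We isolate the jump of $\hat g_b$ by the localization method familiar from Toeplitz determinants~\cite{BW}. Let $P$ project onto $L^2[0,t]$. Write $X\simeq Y$ if the trace norm of $X-Y$ is bounded uniformly in $t$, at fixed $\kappa$.

Call a bounded symbol $v$ \emph{regular} if
\[
\iint|v(\omega+h)+v(\omega-h)-2v(\omega)|\,h^{-2}\,d\omega\,dh<\infty .
\]
By Peller's theorem~\cite{Peller}, the commutator of a regular symbol with the projection onto a half-line is trace class. Since $P$ is a difference of two such projections, $[P,v]\simeq0$. It follows that $W_t(v')W_t(v)\simeq W_t(v'v)$ for every bounded $v'$. By Duhamel's formula, also $W_t(e^v)\simeq e^{W_t(v)}$.

Define
\[
v_0=2\sgn(\omega)\chi(\omega),\qquad G_0=W_t(v_0),\qquad w=\frac{1+\kappa^2|\hat g_b|^2}{1+\kappa^2v_0^2}.
\]
The function $w$ is positive, equals $1$ near $\omega=0$, and is $1+O(\omega^{-2})$ at infinity. The symbols $\hat g_b-v_0$, $w-1$, $\log w$ and $v_0(w-1)$ are continuous and piecewise smooth, with at worst square-root singularities at $\omega=\pm2$. They decay at least as $1/|\omega|$, with correspondingly decaying derivatives. The $\omega$ integral of their second difference is thus $O(|h|^{3/2})$ at small $h$ and $O(\log|h|)$ at large $h$. All four are therefore regular.

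Using $P\hat g_b(1-P)\simeq Pv_0(1-P)$, we get
\[
GG^\dagger=W_t(|\hat g_b|^2)-P\hat g_b(1-P)\hat g_b^*P\simeq G_0^2+W_t(|\hat g_b|^2-v_0^2).
\]
Regularity of $w-1$ and $v_0(w-1)$ gives $G_0^2\,W_t(w)\simeq G_0^2+W_t(v_0^2(w-1))$. Combining the two relations with the definition of $w$,
\begin{equation}\label{loc}
1+\kappa^2GG^\dagger\simeq(1+\kappa^2G_0^2)\,W_t(w)\simeq(1+\kappa^2G_0^2)\,e^{W_t(\log w)} .
\end{equation}

The first and last operators differ from the identity by trace-class operators, and their inverses are bounded uniformly in $t$. The inequality $|\det(XY^{-1})|\le\exp(\|X-Y\|_{\rm tr}\|Y^{-1}\|)$, used in both directions, shows that their determinants agree up to a factor $e^{O(1)}$. Now
\[
\det e^{W_t(\log w)}=\exp\Big(\frac t{2\pi}\int\log w\,d\omega\Big),\qquad
\det(1+\kappa^2G_0^2)=|\det W_t(1+i\kappa v_0)|^2 .
\]
The last determinant is given by Eq.~\eqref{FH} with $x=2i\kappa$, for which $\beta=\arctan(2\kappa)/\pi$. Equation~\eqref{fred} becomes
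\begin{equation}
\log F(t)=-\kappa t+\frac t{4\pi}\int\log(1+\kappa^2|\hat g_b|^2)\,d\omega-\Big(\frac{\arctan2\kappa}\pi\Big)^2\log t+O(1).
\end{equation}

It remains to evaluate the integral. The band contributes $4\log(1+4\kappa^2)$. Outside the band put $|\omega|=y+1/y$ with $0<y<1$, so that $|\hat g_b|=2y$. This region contributes
\[
2\int_0^1\Big(\frac1{y^2}-1\Big)\log(1+4\kappa^2y^2)\,dy
=-4\log(1+4\kappa^2)+4+4\Big(2\kappa-\frac1{2\kappa}\Big)\arctan2\kappa .
\]
Adding the two contributions proves Eqs.~\eqref{bdy}--\eqref{tb}.

\end{document}
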